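\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\BB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
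\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Extremal Projectors of $q$-Boson Algebras\\ at Arbitrary Values of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a symmetrizable Kac-Moody algebra. We determine all fields and all values of $q$ for which the $q$-boson algebra of $\g$, taken with divided powers, has an extremal projector and a semi-simple category $\cO$. In finite type only finitely many roots of unity are excluded. In affine type there is an explicit arithmetic condition. In indefinite type every root of unity is excluded. The main tool is a closed formula, valid for every $\g$, for the determinant of the Drinfeld-Killing form on the global basis.
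\end{abstract}

\section{Introduction}

In \cite{N}, Nakashima constructed the extremal projector $\Gamma$ of the $q$-boson algebra $B_q(\g)$ over $\QQ(q)$. He deduced that the category $\cO(B)$ is semi-simple and that its simple objects are the modules $H(\lm)$, which are free of rank one over $U_q^-(\g)$. In this paper we find the exact range of validity of his theorem.

To state the result, let $k$ be a field and $z\in k^\times$. Let $B_k$ be the specialization at $q=z$ of the $\ZZ[q,q^{-1}]$-algebra generated by $e''_i$, $f_i^{(n)}$ and $q^h$. If $z$ is not a root of unity, this is the algebra given by the relations of \cite{N} (Corollary \ref{serre}). At a root of unity the divided powers are what makes the question interesting: with them, the theorem holds for $\mathfrak{sl}_2$ at every $z$.

For indecomposable $\g$, we show that $\cO(B_k)$ is semi-simple, or equivalently that $\Gamma$ exists, in precisely the following cases (Theorem \ref{main}):
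\begin{itemize}
\item[(a)] $z$ is not a root of unity;
\item[(b)] $\g$ is of finite type, and $z^{n(\al_i,\al_i)}\ne1$ whenever $1\le n\le -a_{ij}$;
\item[(c)] $\g$ is of affine type, the condition on $z$ in (b) holds, and no quantum Cartan determinant $c_n$ $(n\ge1)$ vanishes at $z$.
\end{itemize}
In particular, in indefinite type the theorem fails at \emph{every} root of unity, in every characteristic.

Masuoka \cite{Ma} extended Nakashima's theorem to pairs of Nichols algebras with a non-degenerate pairing; see also \cite{F}. The issue is therefore to decide when the pairing is non-degenerate. The strongest result we know for general $\g$ is due to Tanisaki \cite{Ta}, who proved non-degeneracy over any field when $z$ is not a root of unity. Thus case (a) is known. We derive cases (b) and (c) from known PBW bases and commutation relations \cite{L1,BCP,A,BN,D1,D2}; conditions of the kind in (c) already occur in \cite{BeK}.

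In indefinite type no such bases are available, and our main contribution is there. We compute the determinant of the Drinfeld-Killing form for all symmetrizable $\g$ (Theorem \ref{det}). Tanisaki's theorem says that its non-zero zeros and poles are roots of unity, and our formula gives the order at each of them. As far as we know, such formulas were available only in finite type \cite{L1} and, case by case, in affine type \cite{D1} (see also \cite{BrK,Ts} for basic modules).

Two ideas in the proof come from finite type. Taking an alternating product of Shapovalov determinants goes back to Jantzen \cite{Ja}. To control the integral structure we prove a vanishing theorem of Kempf type (Theorem \ref{van}), and global bases were used for such a purpose by Ryom-Hansen \cite{RH} and Woodcock \cite{W}.

The paper is arranged as follows. Sect.~2 fixes notation and recalls the global basis. Sect.~3 relates semi-simplicity, extremal projectors and singular vectors. Sect.~4 contains the vanishing theorem and Sect.~5 the determinant formula. In Sect.~6 we state and prove the main theorem.

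\section{Quantum algebras and $q$-boson algebras with divided powers}

Let $\g$ be a symmetrizable Kac-Moody algebra with simple roots $\al_i$ and coroots $h_i$ ($i\in I$, a finite set). Put $a_{ij}=\lan h_i,\al_j\ran$. Let $P\supset Q\supset Q_+$ be the weight lattice, the root lattice and its positive cone, and let $|\be|$ be the height of $\be\in Q_+$. We take the invariant form with $(\al_i,\al_i)\in2\ZZ_{>0}$, and fix $\rho$ with $\lan h_i,\rho\ran=1$ for all $i$. We call $\eta\in P$ \emph{antidominant} if $\lan h_i,\eta\ran\le0$ for all $i$.

Let $W$ be the Weyl group, $\Delta_+\supset\Delta_+^{\rm re}$ the positive and the positive real roots, and $m_\al$ the multiplicity of $\al$. We use formal series in symbols $x^\be$ $(\be\in Q_+)$, in particular
\[
\sR=\prod_{\al\in\Delta_+}(1-x^\al)^{m_\al}=\sum_{w\in W}\sgn(w)x^{\rho-w\rho},\qquad
\sP=\sR^{-1}=\sum_\be p(\be)x^\be .
\]

The algebra $U_q(\g)$ over $\QQ(q)$ has the usual generators $e_i,f_i,q^h$ $(h\in P^*)$. We put $q_i=q^{(\al_i,\al_i)/2}$, $t_i=q_i^{h_i}$ and $f_i^{(n)}=f_i^n/[n]_i!$. An element of $U_q^-(\g)$ of weight $-\be$ is said to have \emph{degree} $\be$. This weight space has dimension $p(\be)$.

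The $q$-boson algebra $B_q(\g)$ has generators $e''_i,f_i,q^h$. Its relations are those of $U_q(\g)$ with $e''_i$ in place of $e_i$, except that the commutator relation is replaced by
\[
e''_if_j=q^{(\al_i,\al_j)}f_je''_i+\delta_{ij}.
\]
It has a triangular decomposition \cite{N}. Hence $e''_i$ acts on $U_q^-(\g)$, with $e''_i(1)=0$ and
\begin{equation}\label{leib}
e''_i(yy')=e''_i(y)y'+q^{(\al_i,\deg y)}y\,e''_i(y'),\qquad
e''_i(f_j^{(n)})=\delta_{ij}q_i^{n-1}f_i^{(n-1)}.
\end{equation}
Define $e'_i$ by the same formulas with $q^{-1}$ in place of $q$, and let $*$ be the anti-automorphism fixing each $f_i$. For $y$ of degree $\be$ we have
\begin{equation}\label{comm}
[e_i,y]=\frac{t_ie''_i(y)-t_i^{-1}e'_i(y)}{q_i-q_i^{-1}},\qquad
e''_i(y)=q^{(\al_i,\be-\al_i)}\,e'_i(y^*)^*.
\end{equation}

We use the Drinfeld-Killing form in Lusztig's normalization. It is the symmetric, $*$-invariant form on $U_q^-(\g)$ with
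\[
(1,1)=1,\qquad (f_iy,y')=(1-q_i^2)^{-1}(y,e'_iy').
\]
Omitting the factor $(1-q_i^2)^{-1}$ gives Kashiwara's form $(\ ,\ )_K$.

Put $\cA=\ZZ[q,q^{-1}]$. Let $U_\cA$, $V_\cA$ and $B^+_\cA$ be the $\cA$-algebras generated by the $f_i^{(n)}$, by the $f_i$ and by the $e''_i$, respectively. By \eqref{leib},
\[
B_\cA=U_\cA\ot\cA[P^*]\ot B_\cA^+
\]
is a subalgebra of $B_q(\g)$. For a field $k$ and $z\in k^\times$, we obtain $B_k$, $U_k$ and $B_k^+$ by the base change $q\mapsto z$. We put $z_i=z^{(\al_i,\al_i)/2}$.

Let $\BB$ be the global (canonical) basis of $U_\cA$. We identify it with the crystal $B(\infty)$, with its maps $\ft_i,\vep_i$ and their $*$-conjugates $\ft_i^*,\vep_i^*$. We need the following facts.
\begin{itemize}
\item[(B1)] \cite{K1,K2,L1} We have $\BB^*=\BB$, and each $b\ne1$ has some $\vep_i(b)>0$. The right ideal $J_n=\sum_{m\ge n}f_i^{(m)}U_\cA$ is spanned by $\{b:\vep_i(b)\ge n\}$. If $\vep_i(b)=0$, then $f_i^{(n)}b\equiv\ft_i^nb$ modulo $J_{n+1}$. Moreover $(b,b')\in\delta_{bb'}+q\ZZ[[q]]$.

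\item[(B2)] (The Kashiwara embedding \cite[Theorem 2.2.1]{K2}.) Fix $i$. Write the elements of $\BB$ uniquely as $b[n]=\ft_i^{*n}b$ with $\vep_i^*(b)=0$. For $j\ne i$ we have $\ft_j(b[n])=(\ft_jb)[n]$ and $\vep_j(b[n])=\vep_j(b)$. With $c=\lan h_i,\wt b\ran$, we have $\vep_i(b[n])=\max(\vep_i(b),n-c)$ and
\[
\ft_i(b[n])=\begin{cases}(\ft_ib)[n]&\text{if }\vep_i(b)+c>n,\\ b[n+1]&\text{otherwise.}\end{cases}
\]

\item[(B3)] (\cite[38.1, 38.2.1]{L1}, \cite[Theorem 1.2]{L2}.) We have $U_q^-(\g)=\bigoplus_nf_i^{(n)}\ker e'_i$, and for $y,y'\in\ker e'_i$,
\[
(f_i^{(m)}y,f_i^{(n)}y')=\delta_{mn}(y,y')\prod_{r=1}^n(1-q_i^{2r})^{-1}.
\]
The projections to $\ker e'_i$ of the $b$ with $\vep_i(b)=0$ form a basis $\BB_i$ of $\ker e'_i$. A braid operator maps $\BB_i$ isometrically onto $\BB_i^*$, sending degree $\be$ to degree $s_i\be$.
\end{itemize}
It follows from (B2) that if $\vep_i(b)=0$, then
\begin{equation}\label{string}
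\vep_i^*(\ft_i^rb)=\max\bigl(\vep_i^*(b),\,r-\lan h_i,\wt b\ran\bigr)\qquad(r\ge0).
\end{equation}
Let $D_\be$ be the Gram determinant of $(\ ,\ )$ on the elements of $\BB$ of degree $\be$. By (B1), $D_\be\in1+q\ZZ[[q]]$.

\section{Category $\cO(B_k)$ and extremal projectors}

The objects of $\cO(B_k)$ are the $P$-graded $B_k$-modules $M=\bigoplus M_\lm$ such that $q^h$ acts on $M_\lm$ by $z^{\lan h,\lm\ran}$, and each vector is killed by all sufficiently long monomials in the $e''_i$. Morphisms preserve the grading. For $(k,z)=(\QQ(q),q)$ this is the category of \cite{N}.

Put $K(M)=\bigcap_i\ker e''_i$. Let $H(\lm)$ be the module $U_k$, with $1$ placed in weight $\lm$ and $e''_i$ acting by \eqref{leib}. A \emph{singular vector} is a non-zero element of $U_k$, homogeneous of non-zero degree, which is killed by all $e''_i$.

The completed algebra $\widehat B_k=\bigoplus_{\nu\in Q}\prod_\be U_{k,\be}\ot B^+_{k,\be+\nu}$ acts on every object of $\cO(B_k)$. An \emph{extremal projector} is an element $\Gamma\in\widehat B_k$ of weight $0$ such that
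\[
e''_i\Gamma=\Gamma f_i^{(n)}=0\quad(n\ge1),\qquad\Gamma^2=\Gamma,\qquad\sum_ra_r\Gamma b_r=1,
\]
where the last sum converges and $a_r\in U_k$, $b_r\in B_k^+$ are homogeneous.

Let $\cR$ be the localization of $k[q]$ at $\pi=q-z$, and put $U_\cR=\cR\ot_\cA U_\cA$. Let $V_\cR\subset U_\cR$ be the $\cR$-subalgebra generated by the $f_i$. Since $D_\be\in1+q\ZZ[[q]]$, the forms remain non-degenerate over $k(q)$. Let $U_\cR^\vee$ be the lattice dual to $U_\cR$ under $(\ ,\ )_K$.

The next proposition adapts the arguments of \cite{N,Ma} to our setting.

\begin{pro}\label{crit}
The following are equivalent.
\begin{enumerate}
\item $\cO(B_k)$ is semi-simple.
\item $U_k$ has no singular vector.
\item $V_\cR=U_\cR^\vee$.
\item An extremal projector exists.
\end{enumerate}
If they hold, each $H(\lm)$ is simple, and each object $M$ satisfies $K(M)=\Gamma M$ and $M\cong\bigoplus_\lm H(\lm)\ot K(M)_\lm$.

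If they hold for $(k,z)$, they hold for any $(k',z')$ with $\ker(\cA\to k')\subset\ker(\cA\to k)$.
\end{pro}

\begin{proof}
The action gives a map $\phi_\be:B^+_{\cA,\be}\to\operatorname{Hom}_\cA(U_{\cA,\be},\cA)$. By \eqref{comm}, it sends $e''_{i_1}\cdots e''_{i_l}$ to $(f_{i_1}\cdots f_{i_l},\,\cdot\,)_K$, up to a power of $q$ depending only on $\be$. So $\phi_\be$ is injective.

Condition (ii) says that each $k\ot\phi_\be$ is surjective. By Nakayama's lemma this is equivalent to (iii). It is also equivalent to each $\phi_\be$ becoming bijective after localization at $\ker(\cA\to k)$, which gives the last assertion.

The module $H(\lm)$ is generated by its one-dimensional top weight space, so it is indecomposable. A singular vector generates a proper submodule. Hence (i) implies (ii). If $\Gamma$ exists and $y$ is singular, then $b_ry\in ky$ and $\Gamma y=0$, so that $y=\sum a_r\Gamma b_ry=0$. Hence (iv) implies (ii).

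Assume (ii). Then the pairings $B^+_{k,\be}\times U_{k,\be}\to k$ are perfect. Thus $U_k\ot B^+_{k,\be}$ restricts isomorphically to $\operatorname{Hom}(U_{k,\be},U_k)$, and it kills $U_{k,\be'}$ unless $\be'\ge\be$. By triangularity, $\widehat B_k$ maps isomorphically onto the span of the homogeneous linear endomorphisms of $U_k$.

Let $\Gamma$ correspond to the projection onto $k\cdot1$, and let $\{a_r\}$, $\{b_r\}$ be dual homogeneous bases. The defining identities and $\Gamma b_ra_s\Gamma=\delta_{rs}\Gamma$ hold on $U_k$, hence in $\widehat B_k$. The constant term of $\Gamma$ is $1$, so $\Gamma$ projects $M$ onto $K(M)$. The multiplication $U_k\ot K(M)\to M$ has the inverse $m\mapsto\sum_ra_r\ot\Gamma b_rm$. Finally, a non-zero submodule of $H(\lm)$ meets $K(H(\lm))=k\cdot1$, so $H(\lm)$ is simple.
\end{proof}

\section{A vanishing theorem}

In this section $k$ and $z$ are arbitrary.

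\begin{thm}\label{van}
If $\ga\in Q_+\setminus\{0\}$ is antidominant, then $\Tor_j^{U_k}(k,k)$ vanishes in degree $\ga$ for all $j$.
\end{thm}

For a $P$-graded left $U_k$-module $M$, let $\cH_j(M)$ be the part of $\Tor^{U_k}_j(k,M)$ of weight $0$. It vanishes if $M$ has no weight in $Q_+$. Let $k_\eta$ be the trivial module placed in weight $\eta$. We must show that $\cH_*(k_\ga)=0$.

Call $S\subset\BB$ a \emph{layer} if $S=S_1\setminus S_2$, where $S_2\subset S_1\subset\BB$ both span left ideals of $U_k$. An intersection of two layers is a layer. For $\eta\in P$, let $M(S,\eta)$ be the module $kS_1/kS_2$, with $b$ placed in weight $\eta+\wt b$. It depends only on $S$ and $\eta$.

Put $U_i=\bigoplus_nkf_i^{(n)}$. If $\lan h_i,\xi\ran=a+1\ge1$, let $E_i(\xi)$ be the $U_i$-module $U_i/\bigoplus_{n>a}kf_i^{(n)}$ with generator in weight $\xi$. Let $\cN_i$ be the smallest class of graded $U_i$-modules which contains $0$ and all $E_i(\xi)$ and is closed under extensions and direct limits.

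\begin{lem}\label{null}
\begin{enumerate}
\item Suppose that a layer $S$ is a union of sets of the form
\[
\{\ft_i^rb:0\le r<\lan h_i,\eta+\wt b\ran\},\qquad\vep_i(b)=0 .
\]
Then $M(S,\eta)\in\cN_i$.
\item If a graded $U_k$-module $M$ belongs to $\cN_i$, then $\cH_j(M)=0$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (B1), the $\ft_i^rb$ with $\vep_i(b)=0$ and $|\deg b|\le d$ span a $U_i$-submodule $X_d$ of $U_k$. In $X_d/X_{d-1}$ we have $f_i^{(r)}b=\ft_i^rb$. So the factors of the induced filtration of $M(S,\eta)$ are direct sums of modules $E_i(\eta+\wt b)$.

(ii) First, $\Tor_*^{U_i}(k,E_i(\xi))$ vanishes in weight $0$. This is clear unless $\xi=d\al_i$ with $d$ an integer. In that case $2d=a+1$, so $1\le d\le a$, and $E_i(\xi)$ agrees with the free module up to degree $d$. Hence $\Tor_*^{U_i}(k,X)_0=0$ for all $X\in\cN_i$.

Next, $U_k$ is a free right $U_i$-module by (B1), and
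\[
U_k\ot_{U_i}E_i(\xi)=M(\{b:\vep_i^*(b)\le a\},\xi).
\]
By \eqref{string} and (i), this module lies in $\cN_i$. So the exact functor $U_k\ot_{U_i}-$ preserves $\cN_i$.

The relative bar resolution of $M$ has terms $M_n=U_k\ot_{U_i}M_{n-1}$, where $M_{-1}=M$. We get $\cH_*(M_n)=\Tor_*^{U_i}(k,M_{n-1})_0=0$ for all $n\ge0$. Therefore $\cH_*(M)=0$.
\end{proof}

An \emph{$(\eta,i)$-segment} is a set
\[
\{\ft_i^rb:0\le r\le\lan h_i,\eta+\wt b\ran\},\qquad\vep_i(b)=0.
\]
A layer is \emph{$\eta$-saturated} if, for every $i$, it contains each $(\eta,i)$-segment that it meets.

\begin{pro}\label{sat}
If $S$ is an $\eta$-saturated layer, then $\cH_j(M(S,\eta))=0$ for $j>0$.
\end{pro}

\begin{proof}
This is trivial for $\eta\notin Q_+$, and otherwise we use induction on $|\eta|$. Put $\eta_i=\lan h_i,\eta\ran$, and call $M$ \emph{acyclic} if $\cH_j(M)=0$ for $j>0$.

\emph{Step 1. If $S$ is $\eta$-saturated and $n\ge\max(1,\eta_i)$, then $M(S\cap\{\vep_i^*=n\},\eta)$ is acyclic.}

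Put $\eta'=\eta-n\al_i$ and $S'=\{b:\vep_i^*(b)=0,\ b[n]\in S\}$. By the $*$-version of (B1), right multiplication by $f_i^{(n)}$ is an isomorphism
\[
M(\{\vep_i^*=0\},\eta')\longrightarrow M(\{\vep_i^*=n\},\eta),\qquad b\mapsto b[n].
\]
So $S'$ is a layer, and by induction it suffices to show that it is $\eta'$-saturated.

Let $b,\dots,\ft_j^mb$ be an $(\eta',j)$-segment meeting $S'$. Since $\ft_j$ does not decrease $\vep_i^*$, we have $\vep_i^*(b)=0$. We claim that
\[
\vep_j(b[n])=0,\qquad \ft_j^r(b[n])=(\ft_j^rb)[n]\quad(0\le r\le m).
\]
For $j\ne i$ this is part of (B2). For $j=i$, put $c=\lan h_i,\wt b\ran$. Then $0\le m=c+\eta_i-2n\le c-n$, and the claim again follows from (B2). Since $\eta+\wt b[n]=\eta'+\wt b$, the elements $(\ft_j^rb)[n]$ form an $(\eta,j)$-segment. It meets $S$, so it lies in $S$, as required.

\emph{Step 2. The case where $\eta_i>0$ for some $i$.}

Filter $M(S,\eta)$ by the submodules spanned by $S\cap\{\vep_i^*\ge n\}$. For large $n$ they have no weight in $Q_+$. The factors with $n\ge\eta_i$ are acyclic by Step 1. By \eqref{string} and saturation, the remaining layer $S\cap\{\vep_i^*<\eta_i\}$ has the form required in Lemma \ref{null}(i). So the corresponding module is acyclic too.

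\emph{Step 3. The case where $\eta$ is antidominant.}

By (B2) and \eqref{string}, every $\vep_i^*$ is now constant on every $(\eta,j)$-segment. Order $I$. The layers $S\cap\{\vep_j^*=0\text{ for all }j<i\}$ are then $\eta$-saturated. Applying Step 1 to each of them, with the index $i$ and all $n\ge1$, we see that the submodule $M(S\setminus\{1\},\eta)$ is acyclic.

It remains to treat $k_\eta$. Take $S=\BB$ in what was just proved. As $M(\BB,\eta)$ is free, we get $\cH_j(k_\eta)=0$ for $j\ge2$. Also $\cH_1(k_\eta)=0$, because $U_k$ is generated in the degrees $n\al_i$ $(n\ge1)$, none of which is antidominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
The layer $\{1\}$ is $\ga$-saturated, and $\cH_0(k_\ga)=0$ since $\ga\ne0$.
\end{proof}

Away from roots of unity, we obtain the analogues of the theorems of Garland-Lepowsky \cite{GL} and Gabber-Kac \cite[Theorem 9.11]{Kac}.

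\begin{cor}\label{serre}
If $z$ is not a root of unity, then $U_k$ is presented by the quantum Serre relations, and $B_k$ is presented by the relations of $B_q(\g)$ with $q=z$.
\end{cor}

\begin{proof}
Let $\lan h_i,\be\ran=a+1\ge1$. Regard $E_i(\be)$ as a $U_k$-module on which $f_j$ acts by zero for $j\ne i$. If $a=0$, then $\cH_*(k_\be)=0$ by Lemma \ref{null}. If $a\ge1$, then $E_i(\be)$ has top $k_\be$ and socle $k_{\be-a\al_i}$, with $E_i(\be-\al_i)$ (or $0$, if $a=1$) between them. Hence $\cH_j(k_\be)\cong\cH_{j-1}(k_{\be-a\al_i})$.

Note that $\rho-\be+a\al_i=s_i(\rho-\be)$. By Theorem \ref{van} and induction on $|\be|$, the space $\Tor_j^{U_k}(k,k)$ is one-dimensional in the degrees $\rho-w\rho$ with $l(w)=j$, and zero elsewhere. For $j=2$ these are the degrees of the Serre elements, and they are pairwise incomparable. So the Serre elements generate all relations. Since all $[n]_i$ are invertible in $k$, we have $B_k^+\cong k\ot V_\cA\cong U_k$. The triangular decomposition gives the assertion on $B_k$.
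\end{proof}

\section{The determinant of the bilinear form}

For $\al\in\Delta_+$ and $n\ge1$ put
\[
N(\xi;\al,n)=2(\xi,\al)-n(\al,\al).
\]
Write $\sP^2=\sum_\be p_2(\be)x^\be$, with $p$ and $p_2$ zero outside $Q_+$. Put
\[
d(\be;\al,n)=\sum_{w\in W}\sgn(w)\,p_2\bigl(\be-\rho+w(\rho-n\al)\bigr).
\]

\begin{thm}\label{det}
For every symmetrizable $\g$ and every $\be\in Q_+$,
\[
D_\be=\prod_{\substack{\al\in\Delta_+^{\rm re}\\ n\ge1}}\bigl(1-q^{n(\al,\al)}\bigr)^{-p(\be-n\al)}
\prod_{\substack{\al\in\Delta_+,\ n\ge1\\ N(\rho;\al,n)>0}}\bigl(1-q^{N(\rho;\al,n)}\bigr)^{-m_\al d(\be;\al,n)} .
\]
Only finitely many terms contribute to the sums and products.
\end{thm}

\begin{ex}
Let $\g$ have rank two, with $(\al_i,\al_i)=2$ and $a_{12}=a_{21}=-a\le-2$. Take $\be=\al_1+\al_2$. The first product is $(1-q^2)^{-2}$. In the second, the pair $(\be,1)$ gives $(1-q^{2a})^{-1}$. Each of the roots $s_1\al_2$, $s_2\al_1$ gives $1-q^{2a}$ for $n=1$ and $(1-q^2)^{-1}$ for $n=a$. The result $(1-q^{2a})/(1-q^2)^4$ is the Gram determinant of $f_1f_2$, $f_2f_1$.
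\end{ex}

Let $v$ be the valuation of $\QQ(q)$ at a monic irreducible polynomial other than $q$. Both sides of the formula take the value $1$ at $q=0$, so it suffices to compare them under every such $v$. Define
\begin{gather*}
\sL=\sR\sum_\be v(D_\be)x^\be,\qquad
\sL^{\rm re}=-\sum_{\al\in\Delta_+^{\rm re}}\sum_{n\ge1}v(1-q^{n(\al,\al)})\,x^{n\al},\\
\sF=\sum_{N(\rho;\al,n)>0}m_\al\,v(1-q^{N(\rho;\al,n)})\sum_{w\in W}\sgn(w)\,x^{\rho-w(\rho-n\al)} .
\end{gather*}
The theorem is equivalent to the identities
\begin{equation}\label{key}
\sR\,(\sL-\sL^{\rm re})+\sF=0 .
\end{equation}

We first rewrite $\sF$. Put $\chi_\al=1$ for real $\al$ and $\chi_\al=0$ for imaginary $\al$. Then
\begin{equation}\label{F}
\sF=\sum\sgn(w)\Bigl(m_\al v(1-q^{N(w\rho;\al,n)})-\chi_\al v(1-q^{n(\al,\al)})\Bigr)x^{\rho-w\rho+n\al},
\end{equation}
summed over all $w\in W$, $\al\in\Delta_+$ and $n\ge1$ with $N(w\rho;\al,n)>0$.

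Indeed, this inequality forces $w^{-1}\al>0$. So the terms with $w\al>0$ in the definition of $\sF$ give the first part of \eqref{F}, on renaming $w\al$ as $\al$. If $w\al<0$, then $\al$ is real and $0<n<m=2(\rho,\al)/(\al,\al)$. Put $(w',\al',n')=(ws_\al,-w\al,m-n)$. Then
\[
w(\rho-n\al)=w'\rho-n'\al',\qquad N(\rho;\al,n)=n'(\al',\al').
\]
This substitution is a bijection onto the triples with $\al'$ real and $N(w'\rho;\al',n')>0$, and it gives the second part. Formula \eqref{F} shows that $\sF$ is a well-defined series supported in $Q_+\setminus\{0\}$. This proves the finiteness assertion.

\begin{lem}\label{inv}
The series $\sL-\sL^{\rm re}$ is $W$-invariant.
\end{lem}

\begin{proof}
Fix $i$. By (B1), the basis $\{f_i^{(n)}y:y\in\BB_i,\ n\ge0\}$ is unitriangular with respect to $\BB$, so it can be used to compute $D_\be$. Let $\sP_i=(1-x^{\al_i})\sP$ be the character of $\ker e'_i$. Let $\mathsf G_i$ be the generating series of the valuations of the Gram determinants of $\BB_i$. By (B3), both series are $s_i$-invariant, and
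\[
\sL=\mathsf G_i/\sP_i-\sum_{n\ge1}v(1-q_i^{2n})\,x^{n\al_i}.
\]
Since $s_i$ permutes $\Delta_+^{\rm re}\setminus\{\al_i\}$, the lemma follows.
\end{proof}

We next recall the Shapovalov determinant. Contravariant forms and the graded duality $X\mapsto X^\vee$ refer to the anti-involution which exchanges $e_i,f_i$ and fixes $q^h$. Deform the Verma module $M(\lm)$ by letting $t_i$ act on the highest weight vector by $s\,q^{(\al_i,\lm)}$, where $s$ is a variable. The Gram determinant of the contravariant form on the basis $\BB$ in degree $\be$ is, up to a monomial in $q$ and $s$,
\begin{equation}\label{shap}
D_\be\prod_{\al\in\Delta_+}\prod_{n\ge1}\bigl(1-s^{2|\al|}q^{N(\lm+\rho;\al,n)}\bigr)^{m_\al p(\be-n\al)} .
\end{equation}
Up to a scalar in $\QQ(q)^\times$, this is the quantum Kac-Kazhdan formula of Joseph \cite[\S4.1]{Jo}. The scalar is read off from the lowest power of $s$. By \eqref{comm}, the lowest term of the contravariant form in degree $\be$ is $s^{-|\be|}(\ ,\ )$, times a power of $q$ depending only on $\lm$ and $\be$. Put
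\[
\sS_w=\sum_{N(w\rho;\al,n)\ne0}m_\al\,v(1-q^{N(w\rho;\al,n)})\,x^{n\al}.
\]

\begin{lem}\label{tors}
If $\ga\in Q_+\setminus\{0\}$ is antidominant, then the coefficient of $x^\ga$ in
\[
\sum_{w\in W}\sgn(w)\,x^{\rho-w\rho}(\sL+\sS_w)
\]
is zero.
\end{lem}

\begin{proof}
Let $\Sigma=\{\mu\in-Q_+:(\mu+2\rho,\mu)=0\}$. Since $(\ga,\ga)\le0<2(\rho,\ga)$, we have $-\ga\notin\Sigma$. Let $\mathcal C$ be the category of weight modules of $U_q(\g)$, with finite-dimensional weight spaces and weights in $-Q_+$, all of whose simple subquotients $L(\mu)$ have $\mu\in\Sigma$. It is stable under duality and contains the trivial module $L(0)$. By the quantum Casimir operator \cite[6.1]{L1}, it contains $M(\mu)$ for $\mu\in\Sigma$.

Each object of $\mathcal C$ has a finite filtration whose factors are either simple or have no weight $\ge-\ga$ (as in \cite[Lemma 9.6]{Kac}). Modules of the second kind contribute nothing below.

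For $X\in\mathcal C$, let $C(X)$ be the part of weight $-\ga$ of the normalized bar complex $\mathfrak m^{\ot\bullet}\ot X$, where $\mathfrak m$ is the augmentation ideal of $U_q^-(\g)$. This complex is finite-dimensional, and $C$ is an exact functor. For $\mu\in\Sigma$ the complex $C(M(\mu))$ is acyclic, since $M(\mu)$ is free and $\mu\ne-\ga$. By induction on $|\mu+\ga|$, so is $C(L(\mu))$. Hence $C(X)$ is acyclic for all $X\in\mathcal C$.

A weight basis $\mathbf x$ of $X$, together with $\BB$, gives a basis of $C(X)$. Let $\tau(X,\mathbf x)\in\ZZ$ be the valuation of the torsion of this based acyclic complex \cite{Mi}. We use three standard properties of torsion.
\begin{itemize}
\item It is additive in short exact sequences with compatible bases.
\item It is zero if the basis spans an acyclic complex over the valuation ring of $v$.
\item With the appropriate sign convention, a change of basis $G=(G_\be)$ on the spaces $X_{-\be}$ adds to it the number
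\[
\lan G\ran=\text{the coefficient of $x^\ga$ in }\ \sR\sum_\be v(\det G_\be)x^\be .
\]
Here $\sR$ arises as $\sum_j(-1)^j(\sP-1)^j$.
\end{itemize}
By the second property, $\tau(M(\mu),\BB)=0$ for $\mu\in\Sigma$. Also $\tau(L(0),1)=0$, by Theorem \ref{van} for the residue field of $v$ and Nakayama's lemma.

Now put
\[
\kappa(X)=\tau(X,\mathbf x)+\tau(X^\vee,\mathbf x^\vee),
\]
where $\mathbf x^\vee$ is the dual basis. This number is independent of $\mathbf x$ and additive in $X$. So it is a linear function of the character of $X$ in the weights $\ge-\ga$. The denominator identity gives
\begin{equation}\label{alt}
\sum_w\sgn(w)\,\kappa(M(w\rho-\rho))=\kappa(L(0))=0 .
\end{equation}

If $X$ has a non-degenerate contravariant form with Gram matrices $G$ in the basis $\mathbf x$, the resulting isomorphism $X\cong X^\vee$ shows that
\begin{equation}\label{kap}
\kappa(X)=2\tau(X,\mathbf x)-\lan G\ran .
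\end{equation}
We apply this to the factors of the Jantzen filtration of $M=M(w\rho-\rho)$ at $s=1$. In each weight, diagonalize the deformed form over $\QQ(q)[s]_{(s-1)}$ by a change of the basis $\BB$ of determinant $1$. At $s=1$ we obtain a basis of $M$ adapted to the filtration, for which $\tau$ is still zero. The factors carry non-degenerate contravariant forms. In each weight, the product of their Gram determinants is the leading coefficient at $s=1$ of the deformed determinant.

In \eqref{shap}, a factor with $N=0$ contributes a non-zero integer to this leading coefficient, which has valuation $0$. So the generating series of the valuations of the leading coefficients is $x^{\rho-w\rho}\,\sP(\sL+\sS_w)$. Summing \eqref{kap} over the factors, we find that $-\kappa(M)$ is the coefficient of $x^\ga$ in $x^{\rho-w\rho}(\sL+\sS_w)$. Now \eqref{alt} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
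Let $\sum a_\be x^\be$ be the left side of \eqref{key}. It is supported in $Q_+\setminus\{0\}$. By Lemma \ref{inv} and the definition of $\sF$, we have $a_{\rho-w(\rho-\be)}=\sgn(w)a_\be$.

Suppose that $a_\ga\ne0$, with $|\ga|$ minimal. Then $\lan h_i,\rho-\ga\ran>0$ for all $i$, so $\ga$ is antidominant. Whenever $\ga=\rho-w\rho+n\al$, we have
\[
n\,N(w\rho;\al,n)=2(\rho,\ga)-(\ga,\ga)>0 .
\]
So the positivity condition in \eqref{F} is automatic in degree $\ga$. In this degree, therefore, $\sF$ agrees with $\sum_w\sgn(w)x^{\rho-w\rho}\sS_w+\sR\sL^{\rm re}$. Lemma \ref{tors} then gives $a_\ga=0$, a contradiction.
\end{proof}

\section{Representation theory of $\cO(B_k)$}

Condition (iii) of Proposition \ref{crit} can be checked separately on each component of $\g$. So we assume that $\g$ is indecomposable. In affine type we normalize the form by $\min_i(\al_i,\al_i)=2$. Consider the condition
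\begin{equation}\label{N}
z_i^{2n}\ne1\qquad\text{for all $i\ne j$ and }1\le n\le-a_{ij}.
\end{equation}
For affine $\g$ and $n\ge1$, define polynomials $c_n(q)$ by the following table. Here $y=q^{2n}$, and $\Phi_m=\Phi_m(y)$ is the $m$-th cyclotomic polynomial.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c||c|c}
\text{type}&c_n&\text{type}&c_n\\ \hline
A_r^{(1)}&1+y+\dots+y^r&E_6^{(1)}&\Phi_3\Phi_{12}\\
B_r^{(1)}&1+y^{2r-1}&E_7^{(1)}&\Phi_2\Phi_{18}\\
C_r^{(1)}&1+y^{r+1}&E_8^{(1)}&\Phi_{30}\\
D_r^{(1)}&(1+y)(1+y^{r-1})&F_4^{(1)}&\Phi_{18}\\
&&G_2^{(1)}&\Phi_{12}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{type }X^{(t)}&t\nmid n&t\mid n\\ \hline
A_{2r}^{(2)}&1+y+\dots+y^{2r}&1-y+\dots+y^{2r}\\
A_{2r-1}^{(2)}&1+y+\dots+y^{r-1}&1+y^r\\
D_{r+1}^{(2)}&1+y&1+y^r\\
E_6^{(2)}&\Phi_3&\Phi_{12}\\
D_4^{(3)}&1+y&\Phi_6
\end{array}
\]

\begin{thm}\label{main}
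Let $\g$ be an indecomposable symmetrizable Kac-Moody algebra, $k$ any field and $z\in k^\times$.
\begin{enumerate}
\item The category $\cO(B_k)$ is semi-simple if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $z$ is not a root of unity;
\item[\rm(b)] $\g$ is of finite type and \eqref{N} holds;
\item[\rm(c)] $\g$ is of affine type, \eqref{N} holds, and $c_n(z)\ne0$ for all $n\ge1$.
\end{itemize}
\item In these cases $B_k$ has an extremal projector, and the simple objects are exactly the $H(\lm)$, $\lm\in P$. In all other cases there is no extremal projector, and every $H(\lm)$ is indecomposable but not simple.
\end{enumerate}
\end{thm}

\begin{ex}
Let $k$ have characteristic $0$, and let $z^2$ have finite order $\ell>1$. For $E_8$ the category is always semi-simple. For $E_9=E_8^{(1)}$ it is semi-simple exactly when $30\nmid\ell$. For $E_{10}$ it never is.
\end{ex}

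We first show that \eqref{N} is necessary, then treat the finite and affine types, and finally the indefinite type.

\begin{lem}\label{rank2}
For $i\ne j$, $a=-a_{ij}$ and $m\ge1$, put
\[
y_m=\sum_{r=0}^m(-1)^rq_i^{r(m-1-a)}f_i^{(r)}f_jf_i^{(m-r)}\in U_\cA .
\]
Then $y_m=0$ for $m>a$. If \eqref{N} fails for the pair $(i,j)$, then $y_a$ is a singular vector of $U_k$.
\end{lem}

\begin{proof}
By \eqref{leib} and the $q$-binomial theorem, $e''_ly_m=0$ for $l\ne j$, and
\[
e''_jy_m=\prod_{h=0}^{m-1}\bigl(1-q_i^{2(h-a)}\bigr)\,f_i^{(m)} .
\]
There are no singular vectors over $\QQ(q)$, so $y_m=0$ for $m>a$. (These are higher Serre relations of \cite[7.1]{L1}.) If \eqref{N} fails for $(i,j)$, the product with $m=a$ vanishes at $z$. The monomials occurring in $y_a$ form an $\cA$-basis of $U_\cA$ in their degree, so $y_a\ne0$ in $U_k$.
\end{proof}

We recall the PBW bases, transported to $U_q^-(\g)$. For affine $\g$, let $\delta$ be the null root, choose the vertex $0$ as in \cite{BN}, and put $I_0=I\setminus\{0\}$. For $i\in I_0$, put $r_i=(\al_i,\al_i)/2$ if $\g$ is twisted and not of type $A_{2r}^{(2)}$, and $r_i=1$ otherwise. For $n\ge1$ put $I(n)=\{i\in I_0:r_i\mid n\}$.

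Facts (P1)--(P3) below are in \cite[38.2, 40.2]{L1} and \cite[\S3, Theorem 3.13]{BN}, which builds on \cite{BCP,A}. Facts (P1) and (P2) also hold in finite type, with $\Lambda=\cA$ and $X'=1$.
\begin{itemize}
\item[(P1)] The algebra $U_\cA$ contains a polynomial ring $\Lambda=\cA[P_{i,m}:i\in I_0,\ m\ge1]$, with $\deg P_{i,m}=mr_i\delta$, such that $U_\cA=\bigoplus X\Lambda X'$. Here $X$ and $X'$ run over the ordered monomials in the divided powers of two families of real root vectors $f_\al$. Each $f_\al$ is obtained from some $f_i$ by braid operators. In affine type, $f_0$ stands at one of the two outer ends of the ordering.

\item[(P2)] These summands are orthogonal, and $(XyX',Xy'X')=(X,X)(y,y')(X',X')$. The norm of a monomial $\prod f_\al^{(n_\al)}$ is $\prod_\al\prod_{m=1}^{n_\al}(1-q^{m(\al,\al)})^{-1}$.

\item[(P3)] On $\Lambda$, multiplication is adjoint to the coproduct $P_{i,m}\mapsto\sum_aP_{i,a}\ot P_{i,m-a}$, where $P_{i,0}=1$.
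\end{itemize}
Thus $\Lambda$ is a tensor product of Hopf algebras of symmetric functions. Over any field, its primitive elements of degree $n\delta$ have as a basis the power sums $p_{i,n}$, $i\in I(n)$. These are given by $\sum_mP_{i,m}u^m=\exp\sum_mp_{i,mr_i}u^m/m$.

Up to sign, $p_{i,mr_i}$ is $m/[m]_i$ times the usual imaginary root vector. At the short vertex of $A_{2r}^{(2)}$ the factor is $m/[2m]_i$. So the Drinfeld relations (\cite[Theorem 5.3.2]{D1}, \cite{D2}) take the following form, after suitable changes of the signs of the $p_{i,n}$.
\begin{itemize}
\item[(P4)] Let $i\in I(n)$. Then $[e_j,p_{i,n}]=0$ for $j\in I_0\setminus I(n)$. For $j\in I(n)$,
\[
[e_j,p_{i,n}]=C^{(n)}_{ij}\,K_{j,n}\,f_{n\delta-\al_j},\qquad K_{j,n}\in\pm q^{\ZZ}t_j^{\pm1}.
\]
In untwisted type, $C^{(n)}_{ij}=(q_i^{na_{ij}}-q_i^{-na_{ij}})/(q_i^n-q_i^{-n})$. In twisted type other than $A_{2r}^{(2)}$, we have $C^{(n)}_{ii}=q^n+q^{-n}$ and $C^{(n)}_{ij}=a_{ij}$ for $i\ne j$. In type $A_{2r}^{(2)}$, the diagonal entries are $q^{2n}+q^{-2n}$, with $(-1)^{n-1}$ added at the short vertex, and the other entries are $-1$ for adjacent vertices and $0$ otherwise.
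\end{itemize}
Expanding along the Dynkin diagram, one finds that $\det C^{(n)}$ is $c_n(q)$ times a power of $q$.

\begin{pro}\label{aff}
Assume \eqref{N}. In finite type, $U_k$ has no singular vector. In affine type, it has one if and only if $c_n(z)=0$ for some $n$.
\end{pro}

\begin{proof}
The case of rank one is clear from \eqref{leib}. In higher rank, \eqref{N} makes every $1-q_i^2$ a unit of $\cR$, so the two forms define the same dual lattices.

Let $\cA'$ be obtained from $\cA$ by inverting $1-q_i^{2n}$ for $1\le n\le-a_{ij}$. The $\cA'$-algebra generated by $e_i,f_i,q^h$ is stable under the braid operators. By its triangular decomposition, it meets $U_q^-(\g)$ in $\cA'V_\cA$. Hence $f_\al\in V_\cR$ for all real $\al$. By (P2), the elements $X^\vee=X/(X,X)$ and $X'^\vee=X'/(X',X')$ are unit multiples of monomials in ordinary powers of the $f_\al$. So they lie in $V_\cR$. In finite type this gives $V_\cR=U_\cR^\vee$, as required.

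Let $\g$ be affine. Congruences below are modulo $\pi$. For $y=\sum_{i\in I(n)}u_ip_{i,n}$ with $u_i\in k$, (P4) and \eqref{comm} give
\begin{equation}\label{ker}
e'_jy\equiv e''_jy\equiv0\ \text{ for all }j\in I_0
\iff\sum_iu_iC_{ij}^{(n)}(z)=0\ \text{ for all }j\in I(n).
\end{equation}

Suppose that $c_n(z)=0$, and choose $y\not\equiv0$ satisfying \eqref{ker}. By (P1) and (P2), $\Lambda$ is orthogonal to $f_0U_\cA$ or to $U_\cA f_0$. So $e'_0y=0$ or $e''_0y=0$. Thus, modulo $\pi$, $y$ is killed by all $e'_j$ or by all $e''_j$ $(j\in I)$. Accordingly $y^*$ or $y$ gives a singular vector.

Conversely, suppose that $V_\cR\ne U_\cR^\vee$, and take a degree of minimal height in which they differ. In this degree there is $y\in U_\cR$ with $y\not\equiv0$ and $(y,V_\cR)\equiv0$. Let $\Lambda^\vee$ be the lattice dual to $\cR\ot\Lambda$ in $k(q)\ot\Lambda$. By (P2) it lies in $U_\cR^\vee$, so its components of smaller height lie in $V_\cR$.

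Pairing $y$ with $X^\vee\Lambda^\vee X'^\vee$, for $X$ and $X'$ not both $1$, shows that the image of $y$ in $U_k$ lies in $k\ot\Lambda$. Pairing it with products of two elements of $\Lambda^\vee$ of positive degree shows, by (P3), that this image is primitive. So $y\equiv\sum u_ip_{i,n}$ for some $n$. Finally, $e'_jy$ and $e''_jy$ are orthogonal to $V_\cR$ modulo $\pi$, so they are $\equiv0$ by minimality. Now \eqref{ker} gives $c_n(z)=0$.
\end{proof}

We turn to the indefinite type. We show that semi-simplicity would make $\sL$ meromorphic beyond the radius of convergence of $\sP$, whereas the determinant formula produces a logarithmic singularity there.

For a series $f=\sum a_\be x^\be$, write $f(t)=\sum a_\be t^{|\be|}$. Let $t_0\ge1/|I|$ be the radius of convergence of $\sP(t)$. Let $\cE$ be the ring of series with $\sum|a_\be|t^{|\be|}<\infty$ for all $0<t<\sqrt{t_0}$.

\begin{lem}\label{growth}
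If $\g$ is of indefinite type, then $t_0<1$ and $\sR(t_0)=0$.
\end{lem}

\begin{proof}
The first assertion is the well-known exponential growth of $\g$, and we recall the reason. There is $\ga\in Q_+$ of full support with $\lan h_i,\ga\ran<0$ for all $i$. Then $\al=2\ga$ and $\al'=s_i\al$ are roots \cite[Theorems 4.3, 5.4]{Kac}. Their difference is not a root, and $(\al,\al)$, $(\al,\al')$, $(\al',\al')$ are all negative. So root vectors for $\al$ and $\al'$ generate a free Lie algebra \cite[\S11.13]{Kac}, which gives $t_0<1$.

The coefficients of $\sR$ are $0$ or $\pm1$, so $\sR(t)$ is holomorphic for $|t|<1$. By Pringsheim's theorem, $t_0$ is a singular point of $\sP(t)=1/\sR(t)$.
\end{proof}

\begin{lem}\label{mero}
Let $\g$ be of indefinite type, $k$ of characteristic $0$, and $z$ a root of unity. Let $\sL$ be formed with the valuation $v$ at the minimal polynomial of $z$. If $U_k$ has no singular vector, then $\sL=-Y/Z$, where $Y,Z\in\cE$ and $Z$ has constant term $1$.
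\end{lem}

\begin{proof}
Let $\ell_i$ be the order of $z_i^2$. By Lemma \ref{rank2}, $\ell_i>-a_{ij}$ for all $j\ne i$. In particular $\ell_i\ge2$. Let $\fu$ and $\fz$ be the subalgebras of $U_k$ generated by the $f_i$ and by the $F_i=f_i^{(\ell_i)}$, respectively. In characteristic $0$ they together generate $U_k$. The relation $y_{\ell_i}=0$ shows that $F_if_j\in kf_jF_i+\fu$. Hence $U_k=\fu\fz$.

\emph{Step 1. The character of $\fz$ lies in $\cE$.}

Let $\g^\ell$ be the symmetrizable Kac-Moody algebra with simple roots $\ell_i\al_i$ and coroots $h_i/\ell_i$. Its Cartan matrix is $a^\ell_{ij}=a_{ij}\ell_j/\ell_i$, and its Weyl group is $W$.

We apply Lusztig's splitting of the quantum Frobenius map \cite[Theorem 35.1.8]{L1} to each subdiagram of rank two. Its hypotheses hold because $\ell_i>-a_{ij}$. It says that the $f_i^{(n\ell_i)}$ satisfy the relations of the divided powers for $\g^\ell$, with the parameters $z_i^{\ell_i^2}=\pm1$. In particular, for $i\ne j$ and $m=1-a^\ell_{ij}$,
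\[
\sum_{r=0}^m(-\sigma_{ij})^r\binom mrF_i^rF_jF_i^{m-r}=0,\qquad
\sigma_{ij}=\sigma_{ji}=z^{\ell_i\ell_j(\al_i,\al_j)}=\pm1 .
\]
Twist the product of $\fz$ by the bicharacter whose value on $(\ell_i\al_i,\ell_j\al_j)$ is $\sigma_{ij}$ for $i<j$ and $1$ otherwise. These relations then become the classical Serre relations. By the Gabber-Kac theorem, $\ch\fz\le\sP^\ell$ coefficientwise, where $\sP^\ell$ is the series $\sP$ of $\g^\ell$.

Choose $\rho^\ell$ and $\rho^\vee$ with $\lan h_i,\rho^\ell\ran=\ell_i$ and $\lan\rho^\vee,\al_i\ran=1$. Then
\[
\sP^\ell(t)^{-1}=\sum_w\sgn(w)\,t^{\lan\rho^\vee,\,\rho^\ell-w\rho^\ell\ran}
=\sum_w\sgn(w)\,t^{\lan\rho^\vee-w\rho^\vee,\,\rho^\ell\ran}.
\]
So $\sP^\ell(t)$ is the series $\sP$ of the transposed Cartan matrix, with its $i$-th variable set to $t^{\ell_i}$. The same computation, with every $\ell_i$ replaced by $1$, shows that setting all these variables to $t$ gives $\sP(t)$. The coefficients are non-negative and $\ell_i\ge2$. Hence $\sP^\ell(t)\le\sP(t^2)<\infty$ for $0<t<\sqrt{t_0}$.

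\emph{Step 2. The series $Z$.}

In the rest of the proof, a module means a graded module for the operators $e''_i$ and $f_i$, without divided powers. The module $\fu$ is simple, since $U_k$ has no singular vector.

Let $X_n$ be the sum of the spaces $\fu\,\fz_\be$ with $|\be|\le n$. It contains all elements of $U_k$ of height at most $n$. By \eqref{leib}, it is therefore a submodule. Moreover, for $y\in\fz_\be$ with $|\be|=n$, the map $u\mapsto uy$ is a homomorphism $\fu\to X_n/X_{n-1}$. So $X_n/X_{n-1}$ is a direct sum of shifted copies of $\fu$, of which at most $\dim\fz_\be$ are shifted by $\be$. Consequently
\[
\sP=Z\cdot\ch\fu,\qquad0\le Z\le\ch\fz .
\]

\emph{Step 3. The series $Y$.}

For $j\ge0$, the module $(\pi^jU_\cR+V_\cR)/(\pi^{j+1}U_\cR+V_\cR)$ is a quotient of $U_k$. By Step 2, its character is $Z^{(j)}\ch\fu$ with $0\le Z^{(j)}\le Z$. Since $v([n]_i!)\le n$, we have $\pi^{|\be|}U_{\cR,\be}\subset V_\cR$. Thus the coefficient $Z^{(j)}_\be$ vanishes for $j\ge|\be|$. The series $Y=\sum_jZ^{(j)}$ therefore satisfies $0\le Y_\be\le|\be|Z_\be$. By Step 1, both $Y$ and $Z$ lie in $\cE$.

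By Proposition \ref{crit}, $V_\cR=U_\cR^\vee$, and the two forms differ by units of $\cR$. So the length of $(U_\cR/V_\cR)_\be$ is $-v(D_\be)$. This says that $-\sP\sL=Y\ch\fu$, and the lemma follows.
\end{proof}

\begin{pro}\label{indef}
If $\g$ is of indefinite type and $z$ is a root of unity, then $U_k$ has a singular vector.
\end{pro}

\begin{proof}
Suppose that it has none. The prime ideal $\ker(\cA\to k)$ contains a cyclotomic polynomial. By the last assertion of Proposition \ref{crit}, we may therefore assume that $k$ has characteristic $0$. Let $e$ be the order of $z$, and take $v$ as in Lemma \ref{mero}. For $N\ne0$, the number $v(1-q^N)$ is $1$ if $e\mid N$ and $0$ otherwise.

Since $t_0<1$, every series with polynomially bounded coefficients lies in $\cE$. This applies to $\sR$, to $\sL^{\rm re}$, and to the part of \eqref{F} with $\al$ real. The series $\sum_\al\sum_{n\ge2}m_\al x^{n\al}$ also lies in $\cE$, because $m_\al\le p(\al)$. Hence, modulo $\cE$, only the terms with $\al$ imaginary and $n=1$ remain, both in \eqref{F} and in $\log\sP=\sum_{\al,n}m_\al x^{n\al}/n$.

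For such a term of \eqref{F}, the number $N(w\rho;\al,1)$ is always positive. It equals $2(\rho,\be)-(\be,\be)$, where $\be=\rho-w\rho+\al$. Let $\Pi$ be the operator on series which keeps exactly the terms $x^\be$ with $e\mid2(\rho,\be)-(\be,\be)$. We have shown that $\sF\equiv\Pi(\sR\log\sP)$ modulo $\cE$. By \eqref{key},
\[
\sR\sL+\Pi(\sR\log\sP)\in\cE .
\]
Let $\Pi_0$ keep exactly the terms with $\be\in eQ$. Then $\Pi_0\Pi=\Pi_0$, so
\begin{equation}\label{pi0}
\Pi_0(\sR\sL)+\Pi_0(\sR\log\sP)\in\cE .
\end{equation}

For a complex character $\theta$ of $Q/eQ$ and $f=\sum a_\be x^\be$, put $f_\theta(t)=\sum a_\be\theta(\be)t^{|\be|}$. Then $(\Pi_0f)(t)$ is the average of the $f_\theta(t)$. By Lemma \ref{mero}, each $\sR_\theta\sL_\theta=-\sR_\theta Y_\theta/Z_\theta$ is meromorphic for $|t|<\sqrt{t_0}$. So by \eqref{pi0}, the function
\[
\Psi(t)=\sum_\theta\sR_\theta(t)\log\sR_\theta(t)
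\]
extends meromorphically from $|t|<t_0$ to $|t|<\sqrt{t_0}$.

Each $\sR_\theta$ is holomorphic for $|t|<1$, and it has no zero in $|t|<t_0$, where its inverse $\sP_\theta$ converges. Let $n_\theta\ge0$ be its order of vanishing at $t_0$. Continuation along a small circle around $t_0$ changes $\Psi$ by a non-zero constant times $\sum_\theta n_\theta\sR_\theta(t)$. Since $\Psi$ is single-valued, this sum vanishes identically on the unit disc.

Setting $t=0$ gives $\sum_\theta n_\theta=0$. But $n_\theta>0$ for the trivial character, by Lemma \ref{growth}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{crit} and its proof, it suffices to show that $U_k$ has no singular vector exactly in the cases (a), (b) and (c).

If $z$ is not a root of unity, then every $1-q^m$ $(m\ge1)$ is a unit of $\cR$. Hence $V_\cR=U_\cR$, and Theorem \ref{det} gives $U_\cR=U_\cR^\vee$. So there is no singular vector, in agreement with \cite{Ta}.

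Let $z$ be a root of unity. Condition \eqref{N} is necessary by Lemma \ref{rank2}. Proposition \ref{aff} then settles the finite and affine types, and Proposition \ref{indef} settles the indefinite type.
\end{proof}

\end{document}
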